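\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bL{\mathbb{L}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}

\begin{document}

\title[The exact range of $L_p$-solvability]{The exact range of $L_p$-solvability for parabolic and stochastic equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K10, 35R05, 60H15}
\keywords{measurable coefficients, gradient noise, Sobolev spaces, testing conditions}

\begin{abstract}
We give a necessary and sufficient condition for the $W^1_p$-solvability of a divergence form parabolic equation, with or without gradient noise, all of whose coefficients are merely measurable functions of $(\omega,t,x_1)$. The admissible $p\ge2$ form an interval $[2,p_*)$, where $p_*$ is the critical moment exponent of the derivative of the one-dimensional solution with initial value $x_1$. This follows from a theorem of $T(1)$ type for arbitrary measurable coefficients in any dimension. The estimates persist under perturbations that are small in the mean. For coefficients that jump across a $C^1$ interface we find the weak noise asymptotics of the critical exponent, with the exact constant.
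\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
du=D_i(a^{ij}D_ju+f^i)\,dt+(\sigma^{ik}D_iu+g^k)\,dw^k_t
\end{equation}
in $(0,\infty)\times\bR^d$, where the $w^k$ are independent Wiener processes. Deterministic equations correspond to $\sigma=g=0$. Given the coefficients, we ask for which $p$ the gradient $Du$ belongs to $L_p$ whenever $f$ and $g$ do.

Dong and Kim \cite{DK15}, following \cite{KK,DK11}, proved solvability of deterministic equations in weighted Sobolev spaces for all $p$ when the coefficients are measurable in $(t,x_1)$ and have small mean oscillations in the other variables. One entry is excepted: $a^{11}$ may be rough in $t$ or in $x_1$, but not in both. They name stochastic equations as the motivation for these spaces and as an application of their results. This raises two questions. Which $a^{11}(t,x_1)$ can be allowed, and what happens in the presence of gradient noise? Both are interior questions, and we answer them in the whole space. The results are as follows.

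\begin{itemize}
\item For each individual equation with coefficients depending on $(\omega,t,x_1)$, the range of $p$ is exactly determined by the moments of the derivative of the solution starting from $x_1$. It depends only on $a^{11}$ and $\sigma^{1}$.
\item For coefficients measurable in all variables, the range is exactly determined by the homogeneous solutions starting from smooth nonrandom bumps.
\item For two-phase media the critical exponent has explicit weak noise asymptotics. For example, for $du=(au_x)_x\,dt+\nu u_x\,dw_t$ with $a=a_\pm$ on $\{\pm x>0\}$ and $a_+\neq a_-$, it is
\[
\frac{\sqrt\pi+o(1)}{\nu\,|a_+^{-1/2}-a_-^{-1/2}|}\qquad\text{as }\nu\downarrow0 .
\]
\end{itemize}

Some restriction on $a^{11}$ is known to be needed. Krylov \cite{Kr16} gave one-dimensional counterexamples for $p\notin[3/2,3]$. Dong and Li \cite{DL} gave them for every $p\ne2$ and found the order of the length of the interval common to all coefficients of a given ellipticity; see also \cite{AEK}. For stochastic equations, Krylov \cite{Kr99,Kr09a,Kr09b} obtained all $p\ge2$ when $a$ is of VMO type and $\sigma$ is continuous in $x$. Agresti \cite{Ag} obtained $p$ close to $2$ for measurable coefficients. The survey \cite{AV} has further references. These results are sufficient conditions or counterexamples. Necessary and sufficient conditions are known for elliptic operators from the work of Shen \cite{Sh} and Auscher \cite{Au}, in terms of all local solutions or of the whole semigroup. We know of no earlier characterization in the presence of gradient noise, or of one that uses a single initial function.

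The proof has two main steps. In the first, we steer an arbitrary $L_p$ initial value to zero with a smooth feedback control, so that after a delay every homogeneous solution is a superposition of solutions with smooth initial values. The feedback is the ``nudging'' term of data assimilation \cite{AOT}, with a gain that blows up. In the second, we pass to inhomogeneous equations by a level set argument in the spirit of \cite{CP,Sh}. The usual Calder\'on--Zygmund cubes depend on the future and are incompatible with It\^o's calculus, so we select cubes by stopping times that precede them. The use of normalized bumps as test functions comes from the $T(1)$ theorem as presented in \cite{St}.

Section \ref{sec2} contains the statements. The two steps just described are carried out in Sections \ref{sec3} and \ref{sec4}, and the characterizations are proved in Section \ref{sec5}. Section \ref{sec6} treats interfaces.

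We use the following notation:
\[
x=(x_1,x'),\quad B_r(x)=x+(-r,r)^d,\quad Q_r(t,x)=(t,t+r^2)\times B_r(x).
\]
The average of $h$ over a set $A$ is $(h)_A$, and $(h,\phi)=\int h\phi\,dx$. For a function of $(\omega,x)$ we put $\|h\|_p^p=E\int|h|^p\,dx$. We write $F=(f,g)$. The letters $N$ and $c$ denote positive constants.

\section{Assumptions and main results}\label{sec2}

Let $(\Omega,\cF,\{\cF_t\},P)$ satisfy the usual conditions, let $w^1,w^2,\dots$ be independent Wiener processes relative to $\{\cF_t\}$, and put $E_s=E(\,\cdot\,|\cF_s)$. The space $\bL_p(s,t)$ consists of the predictable functions in $L_p(\Omega\times(s,t)\times\bR^d)$. The functions $g$ and $\sigma^i$ are $\ell_2$-valued. Fix $\delta\in(0,1)$. By a \emph{pair} we always mean real predictable coefficients $(a,\sigma)(\omega,t,x)$ such that
\begin{equation}\label{par}
|a\xi|\le\delta^{-1}|\xi|,\qquad a^{ij}\xi_i\xi_j-\tfrac12|\sigma^i\xi_i|^2\ge\delta|\xi|^2,\qquad \xi\in\bR^d .
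\end{equation}
We recall three standard facts \cite{Ro,Kr99,Kr10}.

(P1) Let $\psi(x)=\exp(-(1+|x-y|^2/r^2)^{1/2})$. Let $\tau$ be a bounded stopping time, let $u_0$ be $\cF_\tau$-measurable, and let $\psi u_0$ and $\psi F$ be square integrable. Then \eqref{eq} has a unique solution for $t\ge\tau$ with $u(\tau)=u_0$ and with $\psi u,\psi Du$ square integrable on bounded time intervals. Moreover,
\begin{equation}\label{L2}
E\int_\tau^{\tau+8r^2}\!\!\int|\psi Du|^2\le N\|\psi u_0\|_2^2+NE\int_\tau^{\tau+8r^2}\!\!\int|\psi F|^2,\quad N=N(d,\delta).
\end{equation}
Solutions are understood in this sense, also when a \emph{source} $f^0\,dt$ is added to \eqref{eq}. By \eqref{L2} they depend continuously on the pair under a.e.\ convergence. A solution with $F=0$ and no source is called \emph{homogeneous}.

(P2) If $p\ge2$, $t$ is nonrandom and $\tau\le t\le\tau+1$, then $\|u(t)\|_p\le\|u_0\|_p+N\|F\|_{\bL_p(0,t)}$.

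(P3) If $d=1$, a homogeneous solution that is initially nondecreasing in $x$ remains so.

For smooth coefficients and data, (P2) follows from It\^o's formula for the $L_p$-norm. In the same setting (P3) is the maximum principle for the equation $d\rho=(a\rho)_{xx}\,dt+(\sigma^k\rho)_x\,dw^k_t$ satisfied by $\rho=u_x$. The general case follows by approximation.

\medskip\noindent\textbf{Property $(E_p)$.} There is $K$ such that for all $s\ge0$ and $F\in\bL_2\cap\bL_p(s,s+1)$ the solution with $u(s)=0$ satisfies
\[
\|Du\|_{\bL_p(s,s+1)}\le K\|F\|_{\bL_p(s,s+1)} .
\]
By density and (P2), for $p\ge2$ this gives a unique solution with $u,Du\in\bL_p$ for every $F\in\bL_p$. Let $p_c=p_c(a,\sigma)$ be the supremum of the $p\ge2$ for which $(E_p)$ holds.

Suppose first that the pair is independent of $x'$. For $s\ge0$ let $\Phi^s(t,x_1)$ solve
\[
d\Phi^s=D_1(a^{11}D_1\Phi^s)\,dt+\sigma^{1k}D_1\Phi^s\,dw^k_t,\qquad \Phi^s(s,x_1)=x_1,
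\]
and put $\rho^s=D_1\Phi^s$, which is nonnegative by (P3).

\medskip\noindent\textbf{Condition $(R_q)$.} There is $K$ such that for all $s\ge0$, $y\in\bR$ and $r\in(0,1]$,
\[
E_s\big(|\rho^s|^q\big)_{Q_r(s,y)}\le K\quad\text{a.s.}
\]
Let $p_*\in[2,\infty]$ be the supremum of the $q$ for which $(R_q)$ holds.

\begin{theorem}\label{thm1}
Let the pair $(a,\sigma)$ depend only on $(\omega,t,x_1)$, and let $p\in[2,\infty)$. Then $(E_p)$ holds if and only if $p<p_*$. If $(R_q)$ holds with $q>p$ and constant $K$, then the constant in $(E_p)$ depends only on $d,\delta,p,q,K$.
\end{theorem}

For general pairs we use the following condition.

\medskip\noindent\textbf{Condition $(T_q)$.} There are $n$ and $K$ such that for all $s\ge0$, $x,y\in\bR^d$, $r\in(0,1]$ and nonrandom $\varphi\in C_0^\infty(B_1(0))$, the homogeneous solution with $v(s)=r\varphi((\cdot-y)/r)$ satisfies
\[
E_s\big(|Dv|^q\big)_{Q_r(s,x)}\le K\|\varphi\|_{C^n}^q\quad\text{a.s.}
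\]

\begin{theorem}\label{thm2}
For any pair and any $p\in[2,\infty)$, property $(E_p)$ holds if and only if $(T_q)$ holds for some $q>p$. The constant in $(E_p)$ then depends only on $d,\delta,p,q,n,K$.
\end{theorem}

The next result extends Theorem \ref{thm1} to partially BMO coefficients. Since $(E_q)$ is invariant under rotations, the rough direction may change from one cylinder to another.

\begin{theorem}\label{thm3}
Let $2\le p<q<\infty$ and $K>0$. There is $\varepsilon=\varepsilon(d,\delta,p,q,K)>0$ with the following property. Suppose that $R_0\in(0,1]$ and that for every $Q=Q_r(t,x)$ with $t\ge0$ and $r\le R_0$ there is a pair $(\bar a,\bar\sigma)$ having property $(E_q)$ with constant $K$ such that
\begin{equation}\label{close}
\big(|a-\bar a|+|\sigma-\bar\sigma|\big)_Q\le\varepsilon\quad\text{a.s.}
\end{equation}
Then $(a,\sigma)$ has property $(E_p)$.
\end{theorem}

Finally, let $\cD$ be a bounded $C^1$ domain, and let $(a_\pm,\sigma_\pm)$ be nonrandom, time independent, uniformly continuous pairs. Let $(a,\sigma)$ equal $(a_+,\sigma_+)$ in $\cD$ and $(a_-,\sigma_-)$ outside. At a point $x\in\partial\cD$ with unit normal $\mathsf n$, put
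\[
\alpha_\pm=a_\pm^{ij}\mathsf n_i\mathsf n_j,\qquad \beta_\pm=\sigma^i_\pm\mathsf n_i,\qquad
J(x)=\frac{|\beta_+/\alpha_+-\beta_-/\alpha_-|}{\sqrt\pi\,(\alpha_+^{-1/2}+\alpha_-^{-1/2})} .
\]
Let $p_*(x)$ be the exponent $p_*$ of the one-dimensional pair that equals $(\alpha_\pm,\beta_\pm)$ on $\{\pm x_1>0\}$.

\begin{theorem}\label{thm4}
In this setting $p_c(a,\sigma)=\inf_{\partial\cD}p_*(x)$. This number is finite if and only if $J\not\equiv0$, and in that case
\[
\lim_{\nu\downarrow0}\ \nu\,p_c(a,\nu\sigma)=\big(\max_{\partial\cD}J\big)^{-1}.
\]
\end{theorem}

We do not obtain a closed formula for $p_*(x)$ at a fixed noise intensity.

\begin{remark}
If $a^{11}$ and $\sigma^1$ do not depend on $x_1$, then $\rho^s\equiv1$ and $p_*=\infty$. We also have $p_*=\infty$ if $\sigma^1=0$ and $a^{11}(t,x_1)$ is nonrandom and \emph{nonincreasing in $t$}. Indeed, on a time interval where $a^{11}$ is independent of $t$, the function $\int_0^{x_1}1/a^{11}$ is a solution, so (P3) preserves the inequality $a^{11}\rho^s\le\delta^{-1}$. This inequality survives downward jumps of $a^{11}$, and we approximate by step functions of $t$. Thus both classes of $a^{11}$ used in \cite{DK15} are instances of $\rho^s$ being bounded, and in the second class a one-sided condition is enough for $p\ge2$.
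\end{remark}

All our conditions are preserved when we shift and magnify, that is, pass to $u(s+r^2t,y+rx)$ with $r\le1$ and to the corresponding filtration and Wiener processes. We use this without further comment.

\section{$L_p$-estimates for homogeneous equations}\label{sec3}

We say that a pair has \emph{property $(H_p)$} if there is $K$ such that, for $s\ge0$ and $r\le1/2$, homogeneous solutions with $v(s)\in L_2\cap L_p(\Omega\times\bR^d)$ satisfy
\[
\|Dv\|_{\bL_p(s+r^2,s+2r^2)}\le Kr^{2/p-1}\|v(s)\|_p .
\]

\begin{lemma}\label{lem31}
Let $p\ge2$, and suppose that the estimate in $(E_p)$ holds on an interval $(s,s+T)$. Then the solution with initial value $h$ and source $f^0$ satisfies, on this interval,
\begin{equation}\label{src}
\|Du\|_{\bL_p}\le N\big(\|F\|_{\bL_p}+\sqrt T\|f^0\|_{\bL_p}+T^{1/p}\|Dh\|_p\big),\quad N=N(d,\delta,p,K),
\end{equation}
provided that the data are square integrable. In particular, $(E_p)$ implies $(T_p)$ and $(H_p)$.
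\end{lemma}

\begin{proof}
Let $U_t=\Delta U+f^0$ and $U(s)=h$. Then $\|DU\|_{\bL_p}$ is bounded by the last two terms in \eqref{src}, and $u-U$ solves \eqref{eq} with free terms $f+(a-I)DU$ and $g+\sigma^iD_iU$. This proves \eqref{src}. For $(T_p)$ take $T=r^2$ and $h=1_A\,r\varphi((\cdot-y)/r)$ with $A\in\cF_s$. For $(H_p)$ apply \eqref{src} to $\zeta(t)v$, where $\zeta=\min(1,(t-s)/r^2)$, and use (P2).
\end{proof}

Assume $(T_q)$ and let $2\le p<q$. We interpolate $(T_q)$ with \eqref{L2} by H\"older's inequality, centering $\psi$ at $x$. For $v$ as in $(T_q)$ this gives
\begin{equation}\label{off}
\big(E_s(|Dv|^p)_{Q_r(s,x)}\big)^{1/p}\le Ne^{-c|x-y|/r}\|\varphi\|_{C^n}.
\end{equation}

\begin{proposition}\label{prop32}
Condition $(T_q)$ implies $(H_p)$ for $2\le p<q$.
\end{proposition}

\begin{proof}
We may take $s=0$ and $r=1$, with \eqref{off} available for radii up to $2$. Put $m=n+d$.

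\emph{Step 1.} Let $h$ be $\cF_\tau$-measurable, where $\tau$ is nonrandom. We claim that the homogeneous solution $V$ with $V(\tau)=h$ satisfies
\begin{equation}\label{smooth}
\|DV\|_{\bL_p(\tau,\tau+2)}\le N\|h\|_{L_p(\Omega;W^m_p)} .
\end{equation}
Take a partition of unity $\chi_j=\chi(\cdot-j)$, $j\in\bZ^d$, with $\chi\in C_0^\infty(B_1(0))$. For nonrandom smooth $h$, \eqref{off} gives
\[
\big(E_\tau(|DV|^p)_{Q_2(\tau,l)}\big)^{1/p}\le N\sum_je^{-c|j-l|}\|\chi_jh\|_{C^n},\qquad l\in\bZ^d .
\]
By Young's inequality and Sobolev embedding, the $\ell_p$-norm in $l$ of the right-hand side is at most $N\|h\|_{W^m_p}$. Since this bound is conditional on $\cF_\tau$, \eqref{smooth} follows for simple $\cF_\tau$-measurable $h$, and then in general by approximation.

\emph{Step 2.} Let $z^{(\kappa)}$ denote the standard mollification of $z$ in $x$ at scale $\kappa$. Put
\[
\lambda(t)=\frac{m+2}{1-t},\qquad \kappa(t)=\sqrt{c_0/\lambda(t)},\qquad 0\le t<1,
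\]
with $c_0\in(0,1)$ to be chosen. Let $z$ solve
\[
dz=\big(D_i(a^{ij}D_jz)-\lambda z^{(\kappa)}\big)\,dt+\sigma^{ik}D_iz\,dw^k_t,\qquad z(0)=v(0).
\]
The additional term is a bounded perturbation on each interval $[0,t_1]$ with $t_1<1$. We claim that
\begin{equation}\label{decay}
\|z(t)\|_p\le(1-t)^{(m+2)/2}\|v(0)\|_p .
\end{equation}
By approximation and Fatou's lemma, we may assume in proving this that the coefficients and $v(0)$ are smooth in $x$. Put $I=E\int|z|^{p-2}|Dz|^2dx$. It\^o's formula and \eqref{par} give
\[
\frac1p\frac d{dt}\|z\|_p^p\le-\delta I-\lambda\|z\|_p^p+\lambda\|z\|_p^{p-1}\|z-z^{(\kappa)}\|_p .
\]
The function $Z=|z|^{p/2-1}z$ satisfies $|z(x)-z(y)|^p\le N|Z(x)-Z(y)|^2$, whence $\|z-z^{(\kappa)}\|_p^p\le N\kappa^2I$. By Young's inequality the last term above is at most $\frac\lambda2\|z\|_p^p+Nc_0I$. We choose $c_0$ with $Nc_0\le\delta$ and obtain \eqref{decay}.

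\emph{Step 3.} The control $h=\lambda z^{(\kappa)}$ is adapted, and by \eqref{decay}
\[
\|h(t)\|_{L_p(\Omega;W^m_p)}\le N\lambda\kappa^{-m}\|z(t)\|_p\le N\|v(0)\|_p .
\]
For $t_1<1$, let $v^{t_1}$ be the solution with zero initial value, $F=0$ and source $h1_{t<t_1}$. By Duhamel's principle, it is the integral over $\tau\in(0,t_1)$ of the homogeneous solutions that start from $h(\tau)$ at time $\tau$. Thus \eqref{smooth} gives $\|Dv^{t_1}\|_{\bL_p(0,2)}\le N\|v(0)\|_p$.

The difference $v-v^{t_1}$ equals $z$ up to time $t_1$ and is homogeneous afterwards. By \eqref{decay} and (P2), it tends to zero in $\bL_p(1,2)$ as $t_1\uparrow1$. Weak lower semicontinuity now yields $\|Dv\|_{\bL_p(1,2)}\le N\|v(0)\|_p$.
\end{proof}

\section{Level set estimates}\label{sec4}

In this section functions on $(0,1]$ are extended by zero to $t\le0$, and $\|\cdot\|$ is the norm of $L_p(\Omega\times(0,1)\times\bR^d)$. Cubes have edges parallel to the axes. For a cube $C\subset\bR^d$ of side $\ell(C)$ put
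\[
o(t,C)=\ell(C)^{-1}\inf_{b\in\bR}\big(|u(t)-b|^p\big)_C^{1/p},\qquad
\cN(t,x)=\sup_{C\ni x}\ \sup_{t-8\ell(C)^2\le s\le t}o(s,C).
\]

\begin{lemma}\label{lem41}
Let $p>2$, $u,Du\in\bL_p(0,1)$, $u(0)=0$, and $du=D_iH^i\,dt+G^k\,dw^k_t$. Then
\[
\|\cN\|\le N(d,p)\big(\|Du\|+\|H\|+\|G\|\big).
\]
\end{lemma}

\begin{proof}
Suppose that $dX=b\,dt+\gamma^k\,dw^k_t$ for each $x$, and $X(0)=0$. The Burkholder--Davis--Gundy and H\"older inequalities give
\begin{equation}\label{bdg}
\Big\|\sup_{t-T\le s\le t}|X(s)-X(t)|\Big\|\le N\big(T\|b\|+\sqrt T\|\gamma\|\big).
\end{equation}
Let $\Delta_l$, $l\in\bZ$, be the Littlewood--Paley operators in $x$, let $P_n=\sum_{l\le n}\Delta_l$, and put
\[
b_l=\|\Delta_lDu\|+\|\Delta_lH\|+\|\Delta_lG\| .
\]
Since $p\ge2$, we have $\sum_lb_l^p\le N(\|Du\|+\|H\|+\|G\|)^p$. With the suprema taken over $t-8\cdot4^{-n}\le s\le t$, define
\[
e_n(t,x)=\sup_s|DP_n(u(s)-u(t))(x)|+2^n\sum_{l>n}\sup_s|\Delta_lu(s,x)| .
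\]
By \eqref{bdg}, the first term has norm at most $N\sum_{l\le n}2^{l-n}b_l$. Again by \eqref{bdg}, the supremum of $|\Delta_lu|$ over the window $[t-4^{-l},t]$ has norm at most $N2^{-l}b_l$. The window in $e_n$ is covered by $8\cdot4^{l-n}$ backward shifts of this one. Hence
\[
\|e_n\|\le N\sum_{l\le n}2^{l-n}b_l+N\sum_{l>n}2^{-(l-n)(1-2/p)}b_l ,
\]
and $\sum_n\|e_n\|^p\le N\sum_lb_l^p$ because $p>2$.

Now let $x\in C$ and $2^{-n-1}<\ell(C)\le2^{-n}$. Write
\[
u(s)=P_nu(t)+P_n(u(s)-u(t))+\sum_{l>n}\Delta_lu(s)
\]
and apply Poincar\'e's inequality to the first two terms. With $M_x$ the maximal operator in $x$, we get
\[
\cN(t,x)^p\le N(M_x|Du|)^p(t,x)+N\sum_n\big(e_n(t)^p\big)_{B_{2^{-n}}(x)} .
\]
Integration completes the proof.
\end{proof}

\begin{proposition}\label{prop42}
Let $2<p<q$ and $K>0$. There are positive $\varepsilon,L,N$, depending only on $d,\delta,p,q,K$, such that the following holds. Assume the hypothesis of Theorem \ref{thm3} with $(H_q)$ in place of $(E_q)$, and put $T_0=(R_0/L)^2$. If $u$ solves \eqref{eq} on $(s,s+T_0)$ with $u(s)=0$ and $u,Du,F\in\bL_p$, then $\|Du\|_{\bL_p}\le N\|F\|_{\bL_p}$ on this interval. The constants can be chosen uniformly for $p$ in compact subsets of $(2,q)$.
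\end{proposition}

\begin{proof}
Let $L\ge3$, and rescale the interval to $(0,1)$. Then \eqref{close} is available for radii up to $L$. The mollifications of $u$ in $x$ solve \eqref{eq} with free terms that converge to $F$ in $\bL_p$. We may therefore assume that $Du$ is a continuous process with values in the bounded uniformly continuous functions.

\emph{Step 1: selection of cubes.} For a dyadic cube $B$ with parent $\hat B$, put
\[
Z_B(t)=\sup_{C\supset B}o(t,C).
\]
This process is adapted and continuous, and it vanishes for $t\le0$. We have $Z_B\le NZ_{\hat B}$, because $3C\supset\hat B$ whenever $C\supset B$.

Consider the dyadic parabolic cubes $Q=(t_Q,t_Q+r^2]\times B\subset(0,1]\times\bR^d$, where $r=\ell(B)\le1$ and $t_Q\in r^2\bZ$. Put $s_Q=t_Q-r^2$. If $r<1$, the parent $\hat Q$ of $Q$ satisfies $t_Q-7r^2\le s_{\hat Q}<s_Q$. Fix $\mu>0$ and define
\[
\tau_Q=\inf\{t\in[s_{\hat Q},s_Q]:Z_B(t)\ge\mu\},
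\]
with $\tau_Q=\infty$ if there is no such $t$ or if $r=1$. We call $Q$ \emph{selected} on the event
\[
\Gamma_Q=\{\tau_Q<\infty,\ \tau_{Q'}=\infty\text{ for all }Q'\supsetneq Q\}.
\]
The conditions on the ancestors are decided by time $s_{\hat Q}$, so $\Gamma_Q\in\cF_{\tau_Q}$. On $\Gamma_Q$ we have $\tau_Q>0$ and
\begin{equation}\label{stop}
\mu\le Z_B(\tau_Q)\le N\mu .
\end{equation}
The upper bound follows from continuity if $\tau_Q>s_{\hat Q}$, and from $Z_{\hat B}(s_{\hat Q})<\mu$ otherwise.

For each $\omega$ the selected cubes are disjoint, and by \eqref{stop} they lie in $\{\cN\ge\mu\}$. They also cover $\{|Du|>4\mu\}$. Indeed, if $(t,x)$ is in no selected cube, then $o(s_Q,B)<\mu$ for all $Q\ni(t,x)$. Letting $Q$ shrink, we get $|Du(t,x)|\le\sqrt{12}\,\mu$.

\emph{Step 2: comparison.} Fix $Q$, and write $\tau=\tau_Q$ and $\Gamma=\Gamma_Q$. Let $y$ be the center of $B$, and let $(\bar a,\bar\sigma)$ be the pair assigned to $Q_{Lr}(\max(s_{\hat Q},0),y)$. On $\Gamma$, let $v$ be the homogeneous solution for this pair with $v(\tau)=u(\tau)$. We claim that
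\begin{equation}\label{v}
E1_\Gamma\int_Q|Dv|^p\le N\mu^p|Q|P(\Gamma).
\end{equation}

Consider the linear map that takes an $\cF_\tau$-measurable initial value supported in $\Gamma\times(B+rj)$, $j\in\bZ^d$, to the restriction to $Q$ of the gradient of the corresponding homogeneous solution. By \eqref{L2} its $L_2$-norm is at most $Ne^{-|j|}$. By (P2) on $[\tau,s_Q]$, followed by $(H_q)$ from the nonrandom time $s_Q$, its $L_q$-norm is at most $Kr^{2/q-1}$. By interpolation its $L_p$-norm is at most $Nr^{2/p-1}e^{-c|j|}$. On the other hand, \eqref{stop} gives
\[
\big(|u(\tau)-(u(\tau))_B|^p\big)^{1/p}_{B+rj}\le N\mu r(1+|j|)^{d+1}\quad\text{on }\Gamma .
\]
Constants are solutions, so summing over $j$ proves \eqref{v}.

Put $\Theta=|a-\bar a|+|\sigma-\bar\sigma|$. The function $u-v$ vanishes at $\tau$ and solves the equation for $(\bar a,\bar\sigma)$ with free terms bounded by $|F|+N\Theta|Du|$. By \eqref{L2},
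\[
E1_\Gamma\int_Q|D(u-v)|^2\le NE1_\Gamma\int_\tau^{t_Q+r^2}\!\!\int\psi^2\big(|F|^2+\Theta^2|Du|^2\big).
\]
The function $\Theta$ is bounded. By \eqref{close}, the integral of $\psi^2\Theta$ over the same region is at most $N|Q|(L^{d+2}\varepsilon+e^{-L})$. Let $\cM$ be the parabolic maximal operator, applied for each $\omega$ to functions restricted to $t\in(0,1]$, and put
\[
\beta=\frac{p+2}2,\quad\eta=(L^{d+2}\varepsilon+e^{-L})^{1-2/\beta},\quad
Y=\cM|F|^2+\eta\,(\cM|Du|^\beta)^{2/\beta}.
\]
H\"older's inequality bounds the last space-time integral by $N|Q|\inf_QY$. Hence
\begin{equation}\label{w}
E1_\Gamma\int_Q|D(u-v)|^2\le NE1_\Gamma\int_QY .
\end{equation}

\emph{Step 3: summation.} For $\Lambda>4$ we have
\[
\min(|Du|,\Lambda\mu)^p\le2^p|Dv|^p+2^p(\Lambda\mu)^{p-2}|D(u-v)|^2 .
\]
We sum \eqref{v} and \eqref{w} over $Q$ and use Step 1 to get
\[
E\int_{\{|Du|>4\mu\}}\min(|Du|,\Lambda\mu)^p\le NE\int_{\{\cN\ge\mu\}}\big(\mu^p+(\Lambda\mu)^{p-2}Y\big).
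\]
Now integrate with respect to $d\mu/\mu$, keeping on the left only the range $|Du|/\Lambda<\mu<|Du|/4$. Put $A=\|Du\|+\|F\|$. Lemma \ref{lem41}, H\"older's inequality and the maximal theorem give
\[
\log(\Lambda/4)\,\|Du\|^p\le NA^p+N\Lambda^{p-2}A^{p-2}\big(\|F\|^2+\eta\|Du\|^2\big),
\]
with $N$ independent of $\Lambda,L,\varepsilon$. Choose first $\Lambda$ large, and then $L$ large and $\varepsilon$ small so that $\eta\Lambda^{p-2}\le1$. Young's inequality gives the estimate. All the constants are locally uniform in $p\in(2,q)$.
\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}\label{sec5}

Proposition \ref{prop42} assumes that $Du\in\bL_p$. Our hypotheses need not survive smoothing of the coefficients, so we remove this assumption by continuation in $p$. We use Shneiberg's theorem in the following form \cite[Theorem A.1]{ABES}.

Let a linear operator be bounded on $L_2$ and on $L_q$, and invertible on $L_{p_1}$, where $2<p_1<q$. Then it is invertible on $L_{p_2}$ for $|p_2-p_1|\le c$, and the two inverses agree on $L_{p_1}\cap L_{p_2}$. The number $c>0$ and a bound for the new inverse depend only on $q$, on bounds for the three given norms, and on a lower bound for the distance from $p_1$ to $\{2,q\}$.

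\begin{lemma}\label{lem51}
(i) If $(E_p)$ holds for some $p\ge2$, then it holds for some larger exponent.

(ii) Theorem \ref{thm3} holds with $(H_q)$ in place of $(E_q)$, and the constant in $(E_p)$ depends only on $d,\delta,p,q,K,R_0$.
\end{lemma}

\begin{proof}
Fix a time interval of length at most $1$. Let $\cS$ and $\cS_0$ be the maps $F\mapsto Du$ for the pairs $(a,\sigma)$ and $(\delta^{-3}I,0)$, with zero initial value. By \cite{Kr99}, $\cS_0$ is bounded on $\bL_p$ for all $p\in[2,\infty)$. Put
\[
\cB G=\big((a-\delta^{-3}I)G,\ \sigma^iG_i\big).
\]
Then $(I-\cS_0\cB)\cS=\cS_0$ on $\bL_2$. The energy inequality and \eqref{par} give, in $\bL_2$-norms,
\[
\|\cS_0\cB G\|^2\le\|(I-\delta^3a)G\|^2+\delta^3\|\sigma^iG_i\|^2\le(1-\delta^4)\|G\|^2 .
\]
As in Meyers' argument (cf.\ \cite{Ag}), interpolation shows that $\cS_0\cB$ is a strict contraction on $\bL_p$ for $2\le p\le p_0$, where $p_0=p_0(d,\delta)>2$. Thus $(E_p)$ always holds in this range, and we may assume that $p\ge p_0$.

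(i) Under $(E_p)$, the operator $I-\cS_0\cB$ has the bounded inverse $I+\cS\cB$ on $\bL_p$, uniformly in the interval. Shneiberg's theorem gives the assertion.

(ii) Take the constants of Proposition \ref{prop42} uniformly for $p_1\in[p_0,p]$, and work on an interval of length $T_0$. Let $G\in\bL_{p_1}$ and $H=G-\cS_0\cB G$. Then $G-H=Du$, where $u\in\bL_{p_1}$ solves \eqref{eq} with $F=\cB H$. Hence
\[
\|G\|_{\bL_{p_1}}\le N\|(I-\cS_0\cB)G\|_{\bL_{p_1}},\qquad p_1\in[p_0,p].
\]
So the inverse has norm at most $N$ wherever it exists. Shneiberg's theorem therefore takes us from $p_0$ to $p$ in finitely many steps, with consistent inverses. This proves the estimate of $(E_p)$ on intervals of length $T_0$.

For a unit interval, take a partition of unity in $t$ with supports of length at most $T_0$. Apply \eqref{src} to each piece $\zeta(t)u$, and bound its source $\zeta'u$ by (P2).
\end{proof}

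\begin{proof}[Proof of Theorem \ref{thm3}]
Combine Lemmas \ref{lem31} and \ref{lem51}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Necessity follows from Lemmas \ref{lem51}(i) and \ref{lem31}. Conversely, let $(T_q)$ hold and $p<q_1<q$. Proposition \ref{prop32} gives $(H_{q_1})$, and we apply Lemma \ref{lem51}(ii) with $(\bar a,\bar\sigma)=(a,\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Necessity.} If $(E_p)$ holds, then $(T_q)$ holds for some $q>p$. The function $\Phi^s(t,x_1)-y_1$ is the homogeneous solution of the $d$-dimensional equation with initial value
\[
x_1-y_1=\sum_{j\in\bZ^d}(x_1-y_1)\,\chi_j\big((x-y)/r\big).
\]
The $j$th term is a bump as in $(T_q)$, centered at $y+rj$, with $\|\varphi\|_{C^n}\le N(1+|j|)$. Summing \eqref{off} over $j$ gives $(R_{q_1})$ for every $q_1\in(p,q)$. Thus $p<p_*$.

\emph{Sufficiency for $d=1$.} Assume $(R_q)$ with $q>p$. If $|\varphi'|\le1$, then the functions $x\pm r\varphi((x-y)/r)$ are nondecreasing. By (P3), the solution $v$ in $(T_q)$ satisfies $|v_x|\le\rho^s$. So $(T_q)$ holds, and Theorem \ref{thm2} applies.

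\emph{Sufficiency for $d\ge2$.} After decreasing $q$ slightly, we know that the one-dimensional pair $(a^{11},\sigma^1)$ has property $(E_q)$. It is enough to deduce $(T_q)$ in $\bR^d$, and we may take $s=0$, $r=1$.

Let $h$ be a nonrandom Schwartz function whose Fourier transform is supported in $\{|\xi'|\le\Lambda\}$, where $\Lambda\ge1$. The coefficients do not depend on $x'$, so the homogeneous solution $v$ with $v(0)=h$ has the same spectral property. By (P2) and Bernstein's inequality,
\[
\|D_{x'}^lv(t)\|_q\le N\Lambda^l\|h\|_q,\qquad l=0,1,2 .
\]
Let $T=c\Lambda^{-2}$. Take a partition of unity on $[0,1]$ consisting of at most $N\Lambda^2$ functions $\zeta(t)$, each supported in an interval of length $T$ and satisfying $|\zeta'|\le N\Lambda^2$. For fixed $x'$, the function $V=\zeta v$ solves the one-dimensional equation with
\[
f=\sum_{j\ge2}a^{1j}D_jV,\qquad g=\sum_{j\ge2}\sigma^jD_jV,
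\]
\[
f^0=\zeta'v+\sum_{i,j\ge2}a^{ij}D_{ij}V+\sum_{i\ge2}a^{i1}D_iD_1V .
\]
Hence $D_1V=G_0+\cK D_1V$ on the supporting interval of $\zeta$. Here $\cK G$ is the $x_1$-derivative of the one-dimensional solution with source $\sum_{i\ge2}a^{i1}D_iG$, and $G_0$ is the contribution of the initial value and of the remaining terms.

We apply \eqref{src} and integrate in $x'$. This gives $G_0\in\bL_2$ and $\|G_0\|_{\bL_q}\le N\Lambda\|h\|_{W^1_q}$. It also shows that, on functions with spectrum in $\{|\xi'|\le\Lambda\}$, the operator $\cK$ has norm at most $N\Lambda\sqrt T\le1/2$ in both $\bL_2$ and $\bL_q$, if $c$ is small. Since $\cK$ preserves this class, $D_1V=\sum_{l\ge0}\cK^lG_0\in\bL_q$. Summing over the partition, we obtain
\[
\|Dv\|_{\bL_q(0,1)}\le N\Lambda^3\|h\|_{W^1_q}.
\]
Finally, a Littlewood--Paley decomposition in $x'$ writes a bump $\varphi$ as $\sum_{l\ge0}h_l$, where $h_l$ has spectrum in $\{|\xi'|\le2^{l+1}\}$ and $\|h_l\|_{W^1_q}\le N2^{-4l}\|\varphi\|_{C^5}$. Thus $(T_q)$ holds with $n=5$. Each step is quantitative, which gives the stated dependence of the constant.
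\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{sec6}

We begin with a flat interface in dimension one.

\begin{proposition}\label{prop61}
Let $d=1$, and let the pair $(a,\sigma)$ take nonrandom constant values $(a_\pm,\sigma_\pm)$ on $\{\pm x>0\}$. Put
\[
[\sigma/a]=\frac{\sigma_+}{a_+}-\frac{\sigma_-}{a_-},\qquad A=a_+^{-1/2}+a_-^{-1/2},\qquad J=\frac{|[\sigma/a]|}{\sqrt\pi A}.
\]
There is $N_0=N_0(\delta)$ such that the following holds for the pair $(a,\nu\sigma)$, $\nu\in(0,1]$.

(i) If $q\ge2$ and $q\nu(J+N_0\nu\sqrt q)\le1$, then $(R_q)$ holds.

(ii) If $J>0$, then $p_*\le1+(1+N_0\nu)/(\nu J)$. If $J=0$, then $p_*=\infty$.
\end{proposition}

\begin{proof}
Let $\rho_t(x)$ be the derivative of the homogeneous solution with initial value $x/a(x)$. By (P3), $\delta\rho\le\rho^0\le\delta^{-1}\rho$. By scaling and stationarity, $(R_q)$ is equivalent to
\begin{equation}\label{Rq}
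\sup_yE\int_{Q_1(0,y)}\rho^q<\infty .
\end{equation}
If $J=0$, then $\sigma/a$ is constant and the solution is $x/a+\nu(\sigma^k/a)w^k_t$. Hence $\rho=1/a$ and $p_*=\infty$.

In general, for rapidly decreasing test functions $\phi$ of class $C^1$ in $t$ and $C^{1,1}$ in $x$,
\begin{equation}\label{weak}
d(\rho,\phi)=(\rho,\phi_t+a\phi_{xx})\,dt-\nu(\rho,\sigma^k\phi_x)\,dw^k_t .
\end{equation}
Take $\phi=\psi$ from (P1) with $r=1$. Since $\rho\ge0$, both coefficients in \eqref{weak} are bounded by $N(\rho,\psi)$. So $(\rho_t,\psi)$ has all moments, uniformly in $y$ and $t\le2$.

\emph{Proof of (i).} Let $\hat x=x/\sqrt{a(x)}$ and $\mathsf g_h(x)=(4\pi h)^{-1/2}e^{-x^2/4h}$. The semigroup generated by $aD^2$ is $T_h\phi(x)=\int\mathsf k_h(x,y)\phi(y)a(y)^{-1}dy$, where
\[
\mathsf k_h(x,y)=\frac2A\mathsf g_h(|\hat x|+|\hat y|)+1_{xy>0}\sqrt{a(x)}\,\big(\mathsf g_h(\hat x-\hat y)-\mathsf g_h(\hat x+\hat y)\big).
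\]
This is the reflection formula, and the factor $2/A$ makes $\mathsf k_h$ continuously differentiable across the interface. Write $G_h(x)=h^{-1/2}e^{-cx^2/h}$, where $c=c(\delta)$ may change from line to line. The kernel $\mathsf k_h$ and its derivatives of order $l\le2$ are bounded by $Nh^{-l/2}G_h(x-y)$. Also $\mathsf k_h(x,y)\ge ch^{-1/2}$ for $|x-y|\le\sqrt h$.

From \eqref{weak} we get
\[
(\rho_t,\phi)=(1/a,\phi)-\nu\int_0^t(\rho_s,\sigma^kDT_{t-s}\phi)\,dw^k_s .
\]
Let $|\cdot|_q$ be the norm of $L_q(\Omega)$. It\^o's formula and H\"older's inequality (Zakai's inequality \cite{Za}) give
\begin{equation}\label{zak}
|(\rho_t,\phi)|_q^2\le|(1/a,\phi)|^2+(q-1)\nu^2\int_0^t|(\rho_s,\sigma DT_{t-s}\phi)|_q^2\,ds .
\end{equation}
This holds also for $\ell_2$-valued $\phi$. If $\phi$ has a jump at $0$, we apply it to $T_h\phi$ and let $h\downarrow0$, which is legitimate for a.e.\ $t$.

For $h\in(0,2)$ put
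\[
\phi_{h,y}=\sigma D_x\mathsf k_h(\cdot,y),\qquad
n(h)=\sup_y\operatorname*{ess\,sup}_{t\le2-h}|(\rho_t,\phi_{h,y})|_q ,
\]
\[
m(h)^2=1+(q-1)\nu^2\int_h^2n(\ell)^2\,d\ell .
\]
These quantities are finite, and $m$ is nonincreasing. By \eqref{zak}, $|(\rho_t,\mathsf k_h(\cdot,y))|_q\le m(h)$ for $t+h\le2$. Since $\rho\ge0$, the lower bound for $\mathsf k_h$ gives
\begin{equation}\label{mass}
|(\rho_t,G_h(\cdot-y))|_q\le Nm(h),\qquad t+h\le2 .
\end{equation}
In particular $n(h)\le Nh^{-1/2}m(h)$. If $N_0$ is large, our hypothesis makes $q\nu^2$ small. Gronwall's inequality then yields
\begin{equation}\label{crude}
m(\tau)^2\le(h/\tau)^{1/2}m(h)^2,\qquad\tau\le h .
\end{equation}

To obtain the exact constant, we subtract the mean. Let
\[
b=(1/a,\phi_{h,y})=-[\sigma/a]\,\mathsf k_h(0,y),\qquad\phi=\phi_{h,y}-b\,\mathsf k_h(\cdot,y).
\]
Then $|b|\le Jh^{-1/2}$, $(1/a,\phi)=0$ and $|\phi|\le Nh^{-1/2}G_h(\cdot-y)$. The measure $|\phi'|$ is bounded by $Nh^{-1}$ times the sum of $G_h(\cdot-y)\,dx$ and the unit mass at $0$. Consequently,
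\[
|DT_\tau\phi(x)|\le
\begin{cases}
Nh^{-1}\big(G_h(x-y)+G_\tau(x)\big),&\tau\le h,\\
N\tau^{-1}G_\tau(x-y),&\tau\ge h .
\end{cases}
\]
The first bound follows from $DT_\tau1=0$, which gives $|DT_\tau\phi|\le NG_\tau*|\phi'|$. The second follows from $(1/a,\phi)=0$ and the bound for $D_xD_y\mathsf k_\tau$. By \eqref{zak}--\eqref{crude}, for a.e.\ $t\le2-h$,
\[
|(\rho_t,\phi)|_q^2\le Nq\nu^2\Big(\int_0^h\frac{m(\tau)^2}{h^2}d\tau+\int_h^2\frac{m(\tau)^2}{\tau^2}d\tau\Big)\le\frac{Nq\nu^2}h\,m(h)^2 .
\]
Therefore $n(h)\le(J+N_0\nu\sqrt q)h^{-1/2}m(h)$. Gronwall's inequality gives $m(h)^2\le(2/h)^\eta$, where
\[
\eta=(q-1)\nu^2(J+N_0\nu\sqrt q)^2<1/q .
\]

It remains to pass from averages of $\rho$ to $\rho$ itself. For constant coefficients on a bounded time interval, free terms in $L_q(\Omega\times(0,T);H^{-2}_q)$ in the drift and in $L_q(\Omega\times(0,T);H^{-1}_q)$ in the noise give a solution in $\bL_q$, with the corresponding estimate \cite[\S\S4--5]{Kr99}. Let $\zeta(t,x)$ be a cutoff function supported away from $x=0$. Then $\zeta\rho$ solves such an equation, with free terms
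\[
(\zeta_t+a\zeta_{xx})\rho-2a(\zeta_x\rho)_x\qquad\text{and}\qquad-\nu\sigma\zeta_x\rho .
\]
Since $L_1(\bR)\subset H^{-1}_q(\bR)$, these are controlled by the local mass of $\rho$.

Let $I$ be an interval of length $r\le1$ at distance at least $r$ from $0$. We rescale, sum over time intervals of length $r^2$, and use \eqref{mass} to get
\[
E\int_0^1\!\!\int_I\rho^q\le N(\delta,q)\,r\,m(r^2)^q\le N(\delta,q)\,r^{1-q\eta}.
\]
Summing over dyadic $r$ proves \eqref{Rq}.

\emph{Proof of (ii).} We tilt the probability by a self-similar drift. Let $e\in\ell_2$ be the unit vector in the direction of $[\sigma/a]$, and put
\[
b(z)=\nu\,e\cdot\sigma(z),\qquad\Psi_0(z)=\exp\frac{b(z)z-z^2/4}{a(z)},\qquad\gamma=\frac{2\nu|[\sigma/a]|}{(1/a,\Psi_0)} .
\]
Since $(1/a,\Psi_0)\le\sqrt\pi A(1+N_0\nu)$, we have $\gamma\ge2\nu J/(1+N_0\nu)$. Define $\theta$ by
\[
\theta(0)=0,\qquad\theta'(z)=\frac1{a\Psi_0(z)}\int_z^{\pm\infty}\Psi_0\quad\text{for }\pm z>0,
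\]
and let $\Psi=\Psi_0(1-\gamma\theta/2)$. The function $\theta$ is nonnegative and grows logarithmically, so $\Psi_+$ has compact support. The jump of $\Psi'$ at $0$ is $\nu|[\sigma/a]|-\frac\gamma2(1/a,\Psi_0)=0$, so $\Psi\in C^{1,1}$. Using $a\Psi_0'=(b-z/2)\Psi_0$, we compute for $z\ne0$ that
\[
a\Psi''+(z/2-b)\Psi'+\tfrac12\Psi=-\tfrac\gamma2(a\Psi_0\theta')'=\tfrac\gamma2\Psi_0\ge\tfrac\gamma2\Psi .
\]

Fix $t\in[1/2,1]$ and a small $r>0$. For $s\le t$ put
\[
R(s)=(r^2+t-s)^{1/2},\qquad\phi(s,x)=R^{\gamma-1}\Psi(x/R).
\]
The last inequality says that $\phi_s+a\phi_{xx}-R^{-1}b\phi_x\ge0$. The same is true of any smooth nondecreasing convex function of $\phi$. Let $d\cE=\cE R^{-1}e^k\,dw^k_s$ with $\cE_0=1$. By \eqref{weak}, the product rule and approximation of the positive part, $E\,\cE_s(\rho_s,\phi_+(s))$ is nondecreasing in $s$.

The norm of $\cE_t$ in $L_{q/(q-1)}(\Omega)$ equals $(R(0)/r)^{1/(q-1)}$. Hence H\"older's inequality gives
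\[
0<c\le R(0)^\gamma(1/a,\Psi_+)\le Nr^{\gamma-\frac1q-\frac1{q-1}}\Big(E\int_{-1}^1\rho_t^q\,dx\Big)^{1/q}.
\]
If \eqref{Rq} holds, we can choose $t$ for which the last factor is finite. Letting $r\downarrow0$, we find $\gamma\le2/(q-1)$, that is, $q\le1+2/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
For $x\in\partial\cD$, call the \emph{flat pair at $x$} the pair that equals $(a_\pm,\sigma_\pm)(x)$ on the two sides of the tangent plane. By Theorem \ref{thm1}, it has property $(E_q)$ exactly for $2\le q<p_*(x)$.

Let $2\le p<q<\inf p_*(x)$. After a rigid motion, the flat pairs depend continuously on $x$ in the supremum norm, locally on $\partial\cD$. Property $(E_q)$ is stable under small perturbations in this norm, by a Neumann series. By compactness, the flat pairs have property $(E_q)$ with a common constant. So do all constant pairs, by Theorem \ref{thm1}. On each sufficiently small cylinder, \eqref{close} holds with a pair of one of these two kinds. Theorem \ref{thm3} gives $(E_p)$, and thus $p_c\ge\inf p_*(x)$.

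Conversely, suppose that $(a,\sigma)$ has property $(E_q)$. Its magnifications about $x\in\partial\cD$ then satisfy $(T_q)$ with common constants, and they converge a.e.\ to the flat pair at $x$. For nonrandom coefficients, the left-hand side of $(T_q)$ is a number that does not depend on the choice of the Wiener processes. By (P1) and Fatou's lemma, the flat pair satisfies $(T_q)$. Theorem \ref{thm2} gives $q\le p_*(x)$. Hence $p_c=\inf p_*(x)$.

By Proposition \ref{prop61}(ii), $p_c$ is finite if and only if $J_0:=\max_{\partial\cD}J>0$. In that case the same assertion, applied at a maximum point, gives
\[
\limsup_{\nu\downarrow0}\nu\,p_c(a,\nu\sigma)\le1/J_0 .
\]
If $0<\kappa<1/J_0$ and $\nu$ is small, Proposition \ref{prop61}(i) applies with $q=\kappa/\nu$ at every point of $\partial\cD$. Hence $\liminf_{\nu\downarrow0}\nu\,p_c(a,\nu\sigma)\ge1/J_0$.
\end{proof}

\end{document}
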